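\documentclass[a4paper, oneside, 11pt]{article}
\usepackage[english]{babel}
\usepackage{latexsym,amsfonts,amsmath,amssymb,amsthm}
\title{\textbf{Upper bound theorems for directed bands in partially ordered vector spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\maketitle

\begin{abstract}
Kalauch, Lemmens and van Gaans asked whether an $n$-dimensional partially ordered vector space with a closed generating cone has at most $2^n$ directed bands. We show that this fails for every $n\geq 4$, and we prove upper bounds that hold for all such cones. In dimension $n+1$, the maximal number of one-dimensional directed bands equals the number of facets of the cyclic $n$-polytope with $2n$ vertices. The maximal number of all directed bands is $\gamma^{n+o(n)}$, where $3.33<\gamma\leq 3.89$. For cones in general position we find the exact maximum, and its growth rate is $\bigl(\frac{1+\sqrt5}{2}\bigr)^{5/2}=3.330\ldots$

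The bound $2^n$ fails even for one-dimensional directed bands whose disjoint complements are one-dimensional and directed. To show this we construct simplicial $n$-polytopes with $2n$ vertices and $(1+\sqrt2)^{n-o(n)}$ pairs of disjoint facets. Thus the cross-polytope does not maximize the number of such pairs.
\end{abstract}

\section{Introduction}\label{sec1}

An $n$-dimensional Archimedean vector lattice has $2^n$ bands, and each of them is directed, that is, spanned by its positive elements. Van Gaans and Kalauch \cite{GK} extended disjointness and bands to partially ordered vector spaces, where neither fact survives. Kalauch, Lemmens and van Gaans \cite{KLG} proved that a closed generating cone in dimension $n\geq2$ admits at most $\frac14 2^{2^n}$ bands. They also found spaces of dimension $n+1$ with $\binom{2n}{n}+2$ bands, which is $4^{n-o(n)}$.

Many of the bands in those spaces are not directed, and \cite{KLG} ends with the question whether the lattice bound $2^n$ is restored if only directed bands are counted. For projection bands, which are always directed, the bound $2^n$ does hold, as follows from the structure theory of Gl\"uck \cite{Gl}. We will see that the number of directed bands is governed instead by McMullen's upper bound theorem for polytopes \cite{McM}. That theorem cannot be applied directly, since it bounds the number of faces in terms of the number of vertices, whereas our cones may have any number of facets and need not be polyhedral.

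In Section \ref{sec2} we set up a counting method in which the number of facets plays no role. In Section \ref{sec3} we use it to determine the maximal number of one-dimensional directed bands in every dimension. Section \ref{sec4} deals with directed bands of all dimensions. We answer the question from \cite{KLG} in the negative, and show that the growth rate of the maximum lies between $3.33$ and $3.89$. It is therefore strictly larger than the rate $2$ for lattices and strictly smaller than the rate $4$ reached by all bands. We determine the rate exactly for cones in general position, but not for arbitrary cones.

In Section \ref{sec5} we require that a band and its disjoint complement both be one-dimensional and directed. This leads to a problem about polytopes that goes back to von Stengel's work on bimatrix games \cite{vS}, see also \cite{BK,LR}: how many pairs of disjoint facets can a simplicial $n$-polytope with $2n$ vertices have? The cross-polytope has $2^{n-1}$. We construct polytopes with exponentially more, and we are not aware of earlier examples of this kind.

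We now introduce the notation and the known results that will be used.

Throughout, $X$ is a real vector space of finite dimension $n+1$, ordered by a closed generating cone $K$. Elements $x,y\in X$ are \emph{disjoint}, written $x\perp y$, if the sets $\{x+y,-x-y\}$ and $\{x-y,y-x\}$ have the same upper bounds. For $M\subseteq X$, the \emph{disjoint complement} $M^d$ consists of the elements that are disjoint from every element of $M$. A subspace $B$ is a \emph{band} if $B^{dd}=B$. The bands $\{0\}$ and $X$ are called \emph{trivial}. A band $B$ is \emph{directed} if any two of its elements have an upper bound in $B$; equivalently, $B=\spn(B\cap K)$.

Fix an interior point $u$ of $K$. Let $\Sigma$ be the set of positive functionals $\phi\in X'$ with $\phi(u)=1$, and let $\Lambda$ be the set of extreme points of $\Sigma$. For $M\subseteq X'$ put
\[
Z(M)=\{x\in X\colon \phi(x)=0\mbox{ for all }\phi\in M\}.
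\]
The following description of disjointness is a consequence of \cite[Theorem 4.1]{GK} and \cite[Theorem 10]{KLG0}. It is stated in \cite[Section 1]{KLG} for the closure of $\Lambda$, which makes no difference by continuity.

\begin{theorem}\label{thm:disjoint}
For $x,y\in X$ one has $x\perp y$ if and only if $\phi(x)\phi(y)=0$ for all $\phi\in\Lambda$.
\end{theorem}

For polytopes we refer to \cite{Zie}. We write $f_{r-1}(P)$ for the number of $(r-1)$-dimensional faces of $P$, and $C(m,n)$ for the cyclic $n$-polytope with $m$ vertices. The upper bound theorem states that $f_{r-1}(P)\leq f_{r-1}(C(m,n))$ for every $n$-polytope $P$ with $m$ vertices. The face numbers of the cyclic polytope are
\begin{equation}\label{eq:cyclic}
f_{r-1}(C(m,n))=\sum_{k=0}^{r}\binom{n-k}{n-r}\binom{m-n-1+k^*}{k^*},\qquad k^*=\min\{k,n-k\};
\end{equation}
see \cite[Lecture 8]{Zie}. In particular,
\begin{equation}\label{eq:facets}
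f_{n-1}(C(2n,n))=\binom{n+\lfloor n/2\rfloor}{n}+\binom{n+\lfloor (n-1)/2\rfloor}{n}.
\end{equation}

\section{Triangular sequences of bands}\label{sec2}

We begin by replacing $\Lambda$ with a finite set. Choose a finite $V\subseteq\Lambda$ such that the bilinear forms $\phi\otimes\phi$ with $\phi\in V$ span the same space as those with $\phi\in\Lambda$. By Theorem \ref{thm:disjoint},
\begin{equation}\label{eq:V}
x\perp y\quad\Longleftrightarrow\quad\phi(x)\phi(y)=0\mbox{ for all }\phi\in V.
\end{equation}
If $x\in Z(V)$, then $x\perp x$, so $x=0$. Hence $V$ spans $X'$.

For a band $B$, let $S_B$ be the set of those $\phi\in V$ that do not vanish on $B^d$. A real vector space is not a finite union of proper subspaces, so we can fix $y_B\in B^d$ such that
\begin{equation}\label{eq:witness}
S_B=\{\phi\in V\colon\phi(y_B)\neq0\}.
\end{equation}
From $B=B^{dd}$ and \eqref{eq:V} we get
\begin{equation}\label{eq:cut}
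B=Z(S_B).
\end{equation}
In particular, there are only finitely many bands, and $y_B\neq0$ unless $B=X$.

\begin{definition}
A \emph{triangular sequence} in a set $\cB$ of bands is a sequence $(B_1,A_1),\ldots,(B_N,A_N)$ with $B_j\in\cB$ such that
\[
A_j\subseteq S_{B_j}\mbox{ for all }j,\qquad A_j\not\subseteq S_{B_i}\mbox{ for all }i<j.
\]
Its \emph{degree} is $\max_j|A_j|$.
\end{definition}

The first lemma is a polynomial form of the skew two families theorem of Lov\'asz and Frankl \cite{Lov,Fra}. Alon and Kalai \cite{AK} combined that theorem with shellings to prove the upper bound theorem, and this section follows their idea. The point here is that \eqref{eq:witness} takes the place of a bound on the number of vertices.

\begin{lemma}\label{lem:poly}
A triangular sequence of degree at most $k$, consisting of bands different from $X$, has at most $\binom{n+k}{n}$ terms.
\end{lemma}
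\begin{proof}
Choose $\psi\in X'$ that is non-zero at each $y_{B_j}$, and put
\[
p_j=\psi^{\,k-|A_j|}\prod_{\phi\in A_j}\phi.
\]
By \eqref{eq:witness} we have $p_j(y_{B_j})\neq0$, and $p_j(y_{B_i})=0$ for $i<j$. So the $p_j$ are linearly independent homogeneous polynomials of degree $k$ on $X$. The space of such polynomials has dimension $\binom{n+k}{n}$.
\end{proof}

The second lemma uses positivity to produce triangular sequences of small degree. It adapts the familiar sweep of a simple polytope by a linear functional, see \cite{Sei}, but assumes no simplicity.

\begin{lemma}\label{lem:sweep}
Let $\cB$ be a set of bands and let $E$ be an affine subspace of $X$ of dimension $r$. Suppose that every $B\in\cB$ meets $E$ in exactly one point $x_B$, that these points are distinct, and that
\[
\phi(x_{B'})\geq0\quad\mbox{for all }B,B'\in\cB\mbox{ and }\phi\in S_B.
\]
Then there are two triangular sequences, of degrees at most $\lfloor r/2\rfloor$ and $\lfloor(r-1)/2\rfloor$, that together contain all members of $\cB$.
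\end{lemma}
\begin{proof}
Choose $c\in X'$ taking distinct values at the points $x_B$, and let $E_0=E-E$. For $B\in\cB$ we have $B\cap E_0=\{0\}$. By \eqref{eq:cut}, there is a set $T\subseteq S_B$ of $r$ functionals whose restrictions to $E_0$ form a basis of $E_0'$. These functionals vanish at $x_B$, so there are real numbers $\lambda_\phi$ with
\[
c(x)-c(x_B)=\sum_{\phi\in T}\lambda_\phi\,\phi(x)\quad\mbox{for all }x\in E.
\]
Put $A_B^-=\{\phi\in T\colon\lambda_\phi<0\}$ and $A_B^+=\{\phi\in T\colon\lambda_\phi>0\}$.

If $A_B^-\subseteq S_{B'}$, then the functionals in $A^-_B$ vanish at $x_{B'}$, and the remaining terms of the sum are non-negative there. Hence $c(x_{B'})\geq c(x_B)$. In the same way, $A_B^+\subseteq S_{B'}$ implies $c(x_{B'})\leq c(x_B)$.

Therefore the pairs $(B,A_B^-)$ with $|A_B^-|\leq\lfloor r/2\rfloor$, listed by increasing $c(x_B)$, form a triangular sequence. Every other band satisfies
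\[
|A_B^+|\leq r-\lfloor r/2\rfloor-1=\lfloor(r-1)/2\rfloor.
\]
The pairs $(B,A_B^+)$ for these bands, listed by decreasing $c(x_B)$, form the second sequence.
\end{proof}

\section{Directed bands of dimension one}\label{sec3}

The main result of this section is exact, and it holds for every closed generating cone.

\begin{theorem}\label{thm:atoms}
Let $n\geq2$. A partially ordered vector space of dimension $n+1$ with a closed generating cone has at most
\[
\binom{n+\lfloor n/2\rfloor}{n}+\binom{n+\lfloor (n-1)/2\rfloor}{n}
\]
one-dimensional directed bands, and this number is attained.
\end{theorem}

By Stirling's formula, the bound is of order $(3\sqrt3/2)^n/\sqrt n$, where $3\sqrt3/2=2.598\ldots$

For the extremal spaces, here and below, we need a description of the directed bands in the generic case. We say that $K$ is \emph{in general position} if any $n+1$ distinct elements of $\Lambda$ are linearly independent. For $|\Lambda|=2n$, the list of bands in the next lemma appears in \cite[Section 4]{KLG}.

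\begin{lemma}\label{lem:generic}
Let $K$ be in general position. If $\Lambda$ has more than $2n$ elements, then all bands are trivial. If $|\Lambda|=m\leq2n$, then $T\mapsto Z(T)$ is a bijection from the sets $T\subseteq\Lambda$ with $m-n\leq|T|\leq n$ onto the non-trivial bands. For such a set $T$ one has $Z(T)^d=Z(\Lambda\setminus T)$, and $Z(T)$ is directed if and only if $T$ is the vertex set of a face of $\Sigma$.
\end{lemma}
\begin{proof}
Let $B$ be a non-trivial band and let $T$ be the set of those $\phi\in\Lambda$ that vanish on $B$. Then $B^d=Z(\Lambda\setminus T)$ by Theorem \ref{thm:disjoint}. As $B$ and $B^d$ are non-zero, both $T$ and $\Lambda\setminus T$ have at most $n$ elements.

If $T\subseteq\Lambda$ and $|T|\leq n$, then general position shows that no element of $\Lambda\setminus T$ vanishes on $Z(T)$. So $Z(T)$ determines $T$, and $Z(T)^d=Z(\Lambda\setminus T)$. Applying this to both $T$ and $\Lambda\setminus T$ gives the bijection.

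If $Z(T)$ is directed, then the sum of a finite spanning set of positive elements vanishes on $T$ and is strictly positive on $\Lambda\setminus T$. It exposes a face of $\Sigma$ with vertex set $T$. Conversely, a face with vertex set $T$ is exposed by some $x\in K\cap Z(T)$ that is strictly positive on $\Lambda\setminus T$. Every element of $Z(T)$ then lies below a positive multiple of $x$, so $Z(T)$ is directed.
\end{proof}

\begin{example}\label{ex:cyclic}
Let $2\leq n<m$, and let $X_{m,n}$ be the space of real polynomials of degree at most $n$ with the cone
\[
\{p\colon p(t)\geq0\mbox{ for }t=1,\ldots,m\}
\]
and $u=1$. Then $\Lambda$ consists of the $m$ point evaluations, the cone is in general position, and $\Sigma$ is the cyclic polytope $C(m,n)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
Put $E=\{x\in X\colon\sum_{\phi\in V}\phi(x)=1\}$. Since $V$ consists of positive functionals and spans $X'$, every one-dimensional directed band meets $E$ in exactly one point, and this point lies in $K$. Different bands give different points. Lemma \ref{lem:sweep} with $r=n$ and Lemma \ref{lem:poly} now give the upper bound.

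By Lemma \ref{lem:generic}, the one-dimensional directed bands of $X_{2n,n}$ correspond to the facets of $C(2n,n)$. Their number is given by \eqref{eq:facets}.
\end{proof}

\begin{remark}
For polyhedral cones, Theorem \ref{thm:atoms} can be read as follows. Let $P$ be an $n$-polytope with any number of vertices. Consider the facets $F$ for which some hyperplane $H$ contains all vertices outside $F$, while the vertices outside $H$ affinely span the hyperplane of $F$. Then there are at most $f_{n-1}(C(2n,n))$ such facets. If $P$ has at most $2n$ vertices and they are in general position, then every facet qualifies.
\end{remark}

\section{The number of directed bands}\label{sec4}

Let $D(n)$ be the largest number of directed bands in an $n$-dimensional partially ordered vector space with a closed generating cone. The following is asked at the end of \cite{KLG}.

\begin{question}\label{q}
Is $D(n)\leq2^n$?
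\end{question}

In a product $X_1\times X_2$ with the product cone, disjointness is componentwise. So a product of directed bands is a directed band, and
\begin{equation}\label{eq:super}
D(n_1+n_2)\geq D(n_1)D(n_2).
\end{equation}

\begin{example}\label{ex:17}
The polytope $C(5,3)$ is a bipyramid over a triangle, with $9$ edges and $6$ facets. By Lemma \ref{lem:generic}, the four-dimensional space $X_{5,3}$ has $9+6+2=17$ directed bands. With \eqref{eq:super} and $D(1)=2$ we obtain $D(n)\geq17\cdot2^{n-4}$ for $n\geq4$. So the answer to Question \ref{q} is negative for all $n\geq4$.
\end{example}

In high dimensions the discrepancy is much larger. Let $\tau=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:growth}
The limit $\gamma=\lim_{n\to\infty}D(n)^{1/n}$ exists, $D(n)\leq\gamma^n$ for all $n$, and
\[
3.33<\tau^{5/2}\leq\gamma\leq3.89.
\]
\end{theorem}

We first solve the problem for cones in general position, which gives the lower bound. After that we prove the upper bound for arbitrary cones.

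\begin{proposition}\label{prop:generic}
For $n\geq2$, the largest number of directed bands in a space of dimension $n+1$ with a cone in general position is
\[
G(n)=2+\max_{n<m\leq2n}\ \sum_{r=m-n}^{n}f_{r-1}(C(m,n)).
\]
There is an absolute constant $c>0$ such that
\[
c\,n^{-1}\tau^{5n/2}\leq G(n)\leq2+n(n+1)\tau^{5n/2}.
\]
\end{proposition}
\begin{proof}
The formula follows from Lemma \ref{lem:generic}, the upper bound theorem and Example \ref{ex:cyclic}.

Since $\tau^{-2}+\tau^{-1}=1$, the binomial theorem gives $\binom Nj\leq\tau^{N+j}$. Hence, for $r\geq m-n$, the $k$th term in \eqref{eq:cyclic} is at most
\[
\tau^{2n-k-r}\,\tau^{m-n+2k^*}\leq\tau^{2n+2k^*-k}\leq\tau^{5n/2}.
\]
This proves the upper estimate.

For the lower estimate we may assume that $n\geq4$. Put $k=\lfloor n/2\rfloor$ and $i=\lfloor k\tau^{-2}\rfloor$. Consider the binary words obtained by concatenating, in any order, $i$ copies of $10$, $k-i$ copies of $11$ and $2k-i$ copies of $0$. Different orders give different words. Each word has length $m=4k-i$, where $n<m\leq2n$. The set $T$ of positions of its ones satisfies $|T|=2k-i\leq n$ and $m-|T|=2k\leq n$.

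To a copy of $11$ starting at position $t$ assign the polynomial $(s-t)(s-t-1)$ in the variable $s$. To a copy of $10$ starting at $t$ assign $(s-t)(s-t-\frac12)$. The product of these $k$ polynomials has degree at most $n$, vanishes on $T$, and is strictly positive at all other integers. By Lemma \ref{lem:generic}, $T$ defines a directed band in $X_{m,n}$. Thus
\[
G(n)\geq\frac{(3k-i)!}{i!\,(k-i)!\,(2k-i)!}.
\]
The numbers $\tau^{-4},\tau^{-3},\tau^{-1}$ sum to $1$, and their products with $3k-i$ differ from $i$, $k-i$, $2k-i$ by bounded amounts. By Stirling's formula, the multinomial coefficient is at least a constant times
\[
k^{-1}\tau^{4i+3(k-i)+(2k-i)}=k^{-1}\tau^{5k}.\qedhere
\]
\end{proof}

For arbitrary cones we would like to slice the bands down to points and apply Lemma \ref{lem:sweep}. This is efficient only when few functionals are involved, so we first reduce to that case. The reduction is an induction on the following quantity.

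\begin{definition}
For a set $\cB$ of bands, $h(\cB)$ is the maximum of $\sum_j2^{-|A_j|}$ over all triangular sequences in $\cB$. For $A\subseteq V$ we write $\cB_A=\{B\in\cB\colon A\subseteq S_B\}$.
\end{definition}

\begin{lemma}\label{lem:h}
Let $\cB$ be a set of bands different from $X$. Then:
\begin{itemize}
\item[(i)] $h(\cB)\leq2^n$;
\item[(ii)] $h(\cB)\geq h(\cB\setminus\cB_A)+2^{-|A|}h(\cB_A)$ for every $A\subseteq V$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $2^{-|A_j|}=\sum_{k\geq|A_j|}2^{-k-1}$, and subsequences of triangular sequences are triangular. So Lemma \ref{lem:poly} gives
\[
h(\cB)\leq\sum_{k=0}^\infty2^{-k-1}\binom{n+k}{n}=2^n.
\]

(ii) Take optimal sequences in $\cB\setminus\cB_A$ and in $\cB_A$. Replace each set $A_j$ of the second sequence by $A_j\cup A$, and append the result to the first sequence. This gives a triangular sequence in $\cB$.
\end{proof}

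For a non-empty set $\cB$ of bands, put
\[
\delta(\cB)=\dim\sum_{B\in\cB}B-\dim\bigcap_{B\in\cB}B,\qquad
\beta(\cB)=\dim\spn\{y_B\colon B\in\cB\}.
\]
Both numbers are at most $n+1$, and neither increases when $\cB$ is replaced by a non-empty subset.

\begin{proposition}\label{prop:h}
Let $\xi=2^{-0.95}$ and $\theta=0.995$. If $\cB$ is a non-empty set of directed bands different from $X$, all of the same dimension, then
\[
h(\cB)\geq\tfrac12\,|\cB|\,\xi^{\delta(\cB)}\theta^{\beta(\cB)}.
\]
\end{proposition}
\begin{proof}
We use induction on $|\cB|$. If $|\cB|=1$, then $h(\cB)=1$, as we may take $A_1=\emptyset$. Let $|\cB|\geq2$, and write $\delta=\delta(\cB)$, $\beta=\beta(\cB)$ and
\[
L=\sum_{B\in\cB}B,\qquad L_0=\bigcap_{B\in\cB}B.
\]
Call $\phi\in V$ \emph{active} if it belongs to $S_B$ for some $B\in\cB$ and does not vanish on $L$. By \eqref{eq:cut}, the common kernel in $L$ of the active functionals is $L_0$. The space $L$ is spanned by finitely many positive elements, and at their sum $x_0$ every active functional is strictly positive. We distinguish three cases.

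\medskip\noindent
\emph{Case 1: For some $B\in\cB$ there is a set $C\subseteq S_B$ with $|C|\geq3$ whose restrictions to $L$ form a minimal linearly dependent family.}

All elements of $C$ are active. Evaluation at $x_0$ shows that their linear relation has coefficients of both signs. So there are a set $A\subseteq C$ with $1\leq|A|\leq|C|/2$ and numbers $\alpha_\phi>0$ such that
\[
\sum_{\phi\in A}\alpha_\phi\phi=\sum_{\phi\in C\setminus A}\alpha_\phi\phi\quad\mbox{on }L.
\]
Let $B'\in\cB_A$. The left hand side vanishes on $B'$. Hence every $\phi\in C$ vanishes on $B'\cap K$, and therefore on $B'$, since $B'$ is directed. Thus all members of $\cB_A$ lie in $L\cap Z(C)$, which has codimension $|C|-1$ in $L$. As $|C|\geq3$, we have $|C|-1\geq\frac32|A|$. It follows that $\emptyset\neq\cB_A\neq\cB$ and $\delta(\cB_A)\leq\delta-\frac32|A|$. By Lemma \ref{lem:h}(ii) and the induction hypothesis,
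\[
h(\cB)\geq\tfrac12\,\xi^\delta\theta^\beta\Bigl(|\cB\setminus\cB_A|+\bigl(2\xi^{3/2}\bigr)^{-|A|}\,|\cB_A|\Bigr).
\]
Since $2\xi^{3/2}<1$, the assertion follows.

\medskip\noindent
\emph{Case 2: Some active $\phi$ satisfies $p:=|\cB_{\{\phi\}}|/|\cB|\leq\frac18$.}

Note that $p>0$. The members of $\cB_{\{\phi\}}$ lie in $L\cap\ker\phi$, so $\delta(\cB_{\{\phi\}})\leq\delta-1$. By \eqref{eq:witness}, $\phi(y_B)=0$ holds precisely when $B\notin\cB_{\{\phi\}}$, so $\beta(\cB\setminus\cB_{\{\phi\}})\leq\beta-1$. Lemma \ref{lem:h}(ii) and the induction hypothesis give
\[
h(\cB)\geq\tfrac12\,|\cB|\,\xi^\delta\theta^\beta\Bigl(\frac{1-p}{\theta}+\frac{p}{2\xi}\Bigr).
\]
The last factor decreases with $p$, and for $p=\frac18$ it exceeds $0.8793+0.1207=1$.

\medskip\noindent
\emph{Case 3: Neither of the previous cases applies.}

Call two active functionals equivalent if their restrictions to $L$ are proportional. The proportionality factor is then positive, as is seen at $x_0$. Let $W$ be a set of representatives of the equivalence classes. The numbers
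\[
r=\dim L-\dim B,\qquad a=\dim B-\dim L_0
\]
do not depend on $B\in\cB$. They are positive and satisfy $r+a=\delta$.

For $B\in\cB$, choose a set $A_B\subseteq S_B$ containing one element of each class that meets $S_B$. Then $B=L\cap Z(A_B)$. The restrictions to $L$ of the elements of $A_B$ are linearly independent, because Case 1 does not apply. So $|A_B|=r$. Because Case 2 does not apply, each class meets $S_B$ for more than $|\cB|/8$ of the bands $B$. Counting incidences between classes and bands yields
\[
|W|\leq8r\leq8\delta.
\]

Suppose first that $r\leq0.95\,\delta$. If $A_B\subseteq S_{B'}$, then $B'\subseteq B$, and hence $B'=B$. So the pairs $(B,A_B)$ form a triangular sequence in any order, and $h(\cB)\geq2^{-r}|\cB|\geq\xi^\delta|\cB|$.

It remains to treat the case $a<\delta/20$. Choose a subspace $U$ with $L=U\oplus L_0$. For $B\in\cB$ consider the polyhedron
\[
Q_B=\{x\in B\cap U\colon\phi(x)\geq1\mbox{ for all }\phi\in W\mbox{ that do not vanish on }B\}.
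\]
As $B$ is directed, some element of $B$ satisfies these inequalities. Its component in $U$ lies in $Q_B$, since $L_0\subseteq B$ and the elements of $W$ vanish on $L_0$. Moreover, $Q_B$ contains no line, since $U\cap Z(W)=\{0\}$. So $Q_B$ has a vertex $x_B$. As $\dim(B\cap U)=a$, there is a set $R_B\subseteq W$ of $a$ functionals that take the value $1$ at $x_B$ and are linearly independent on $B\cap U$.

Let $B'\in\cB$ and $\phi\in S_{B'}$. On $L$, the functional $\phi$ is zero or a positive multiple of an element of $W$. Hence $\phi(x_B)\geq0$, with equality only if $\phi$ vanishes on $B$. In particular, $x_B\in B'$ implies $B\subseteq B'$. So the points $x_B$ are distinct.

The function $t\mapsto(8e\delta/t)^t$ increases on $(0,8\delta]$, so the number of possible sets $R_B$ is at most
\[
\binom{|W|}{a}\leq\Bigl(\frac{8e\delta}{a}\Bigr)^a\leq(160e)^{\delta/20}<2^{0.45\,\delta}.
\]
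Thus at least $2^{-0.45\,\delta}|\cB|$ bands share the same set $R_B=R$. The affine subspace
\[
E=\{x\in U\colon\phi(x)=1\mbox{ for all }\phi\in R\}
\]
has dimension $r$ and meets each of these bands $B$ in the single point $x_B$. By Lemma \ref{lem:sweep}, at least half of them occur in one triangular sequence of degree at most $r/2\leq\delta/2$. Therefore
\[
h(\cB)\geq\tfrac12\,2^{-0.45\,\delta}\,2^{-0.5\,\delta}\,|\cB|=\tfrac12\,\xi^\delta|\cB|,
\]
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Lemma \ref{lem:h}(i) and Proposition \ref{prop:h}, the number of directed bands in $X$ of any one dimension is at most
\[
\Bigl(\frac{2}{\xi\theta}\Bigr)^{n+1}\leq3.89^{\,n+1}.
\]
Hence $D(n)\leq(n+1)\,3.89^n$. By \eqref{eq:super} and Fekete's lemma, $D(n)^{1/n}$ converges to its supremum $\gamma$, and $\gamma\leq3.89$. Proposition \ref{prop:generic} gives $\gamma\geq\tau^{5/2}$.
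\end{proof}

\section{Directed bands with directed disjoint complements}\label{sec5}

In a vector lattice, the disjoint complement of a band is directed as well. One might hope to rescue the bound $2^n$ by imposing this condition. We show that this is impossible, even if both bands are one-dimensional.

A \emph{Schr\"oder path} of length $2k$ runs from $(0,0)$ to $(2k,0)$, never goes below the horizontal axis, and uses up steps $(1,1)$, down steps $(1,-1)$ and flat steps $(2,0)$. The number of these paths is the Schr\"oder number $s_k$, see \cite[Chapter 6]{Sta}. For $k=1,\ldots,7$ its values are
\[
2,\ 6,\ 22,\ 90,\ 394,\ 1806,\ 8558.
\]
The generating function of the $s_k$ is $(1-t-\sqrt{1-6t+t^2})/(2t)$, so $s_k$ is of order $(1+\sqrt2)^{2k}k^{-3/2}$.

\begin{theorem}\label{thm:pairs}
Let $n=2k\geq2$. There is a partially ordered vector space of dimension $n+1$, with a generating polyhedral cone, that has at least $s_k$ unordered pairs $\{B,B^d\}$ of one-dimensional directed bands. Its set $\Sigma$ is a simplicial $n$-polytope with $2n$ vertices and at least $s_k$ unordered pairs of disjoint facets.
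\end{theorem}

Note that $s_7>2^{13}$. Passing to a bipyramid raises the dimension by one, adds two vertices and doubles the number of pairs of disjoint facets. So for every $n\geq14$ there is a simplicial $n$-polytope with $2n$ vertices and more pairs of disjoint facets than the cross-polytope.

The rate $1+\sqrt2$ and the pattern behind it come from von Stengel \cite{vS}. He finds many complementary vertices in \emph{two} dual cyclic polytopes, whose labellings differ by exchanging $2b-1$ and $2b$ for all $b$. Our task is to realize both labellings in a single polytope. For this we use a matrix whose minors are dominated by one term, as in the tropical cyclic polytopes of \cite{AGK}, but we let the order of the columns depend on the row.

Divide $\{1,\ldots,2n\}$ into the \emph{blocks} $\{2b-1,2b\}$, where $b=1,\ldots,n$, and put $t_b=2\lfloor b/2\rfloor$. For integers $i$ define
\[
w(i,2b-1)=3ib,\qquad w(i,2b)=3ib+|i-t_b|,
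\]
and let $\Delta(i,v)=w(i+1,v)-w(i,v)$. Then
\begin{equation}\label{eq:Delta}
\Delta(i,2b-1)=3b,\qquad
\Delta(i,2b)=\begin{cases}3b+1&\mbox{if }i\geq t_b,\\ 3b-1&\mbox{if }i<t_b.\end{cases}
\end{equation}
For $q>1$, let $M(q)$ be the $(n-1)\times2n$ matrix with entries $q^{w(i,v)}$, where $1\leq i\leq n-1$ and $1\leq v\leq2n$.

Call a list $v_1,\ldots,v_n$ of distinct column indices \emph{admissible} if their block numbers are non-decreasing and, whenever $v_j$ and $v_{j+1}$ lie in the same block,
\begin{equation}\label{eq:admissible}
\Delta(i,v_j)<\Delta(i,v_{j+1})\quad\mbox{for }i=j-1\mbox{ and }i=j.
\end{equation}

\begin{lemma}\label{lem:minors}
If $q$ is sufficiently large, then for every admissible list and every $l$, the columns $v_1,\ldots,v_{l-1},v_{l+1},\ldots,v_n$ of $M(q)$, taken in this order, have positive determinant.
\end{lemma}
\begin{proof}
Denote the remaining indices by $v'_1,\ldots,v'_{n-1}$. It suffices to show that the identity is the only permutation $\pi$ maximizing $\sum_iw(i,v'_{\pi(i)})$.

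By \eqref{eq:Delta}, $\Delta(i,v)>\Delta(i,v')$ for all $i$ whenever $v$ lies in a later block than $v'$. Suppose that $\pi$ assigns such $v$ and $v'$ to rows $i_1<i_2$, respectively. Exchanging them increases the sum by
\[
\sum_{i=i_1}^{i_2-1}\bigl(\Delta(i,v)-\Delta(i,v')\bigr)>0.
\]
So a maximizing permutation differs from the identity only by exchanges within blocks. If $v_j$ and $v_{j+1}$ lie in one block and both remain, then the identity assigns them to rows $i$ and $i+1$, where $i\in\{j-1,j\}$. By \eqref{eq:admissible}, exchanging them strictly decreases the sum.
\end{proof}

Given a Schr\"oder path of length $n$, we define two lists $S$ and $S'$ by reading the steps from left to right. A step starting at the point $(b-1,z)$ contributes the following entries.
\[
\begin{array}{l|c|c}
\mbox{step}&\mbox{appended to }S&\mbox{appended to }S'\\ \hline
\mbox{up}&2b-1,\ 2b&\mbox{nothing}\\
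\mbox{down}&\mbox{nothing}&2b,\ 2b-1\\
\mbox{flat}&2b-1,\ 2b+2&2b,\ 2b+1
\end{array}
\]

\begin{lemma}\label{lem:paths}
The lists $S$ and $S'$ have $n$ entries each and partition $\{1,\ldots,2n\}$. Both are admissible, and in both the entries alternate in parity. Different paths give different unordered partitions.
\end{lemma}
\begin{proof}
The partition property, the alternation and the monotonicity of the block numbers can be read off from the table. Before a step starting at $(b-1,z)$, the lists $S$ and $S'$ have $b-1+z$ and $b-1-z$ entries, respectively. Both numbers are even. In particular, each list ends up with $n$ entries.

Two entries $v_j,v_{j+1}$ of $S$ lie in the same block only if they come from an up step. Then $j-1=b-1+z$ is even and at least $b-1$, so $j-1\geq t_b$. Two entries $v_j,v_{j+1}$ of $S'$ lie in the same block only if they come from a down step. Then $z\geq1$, so $j=b-z$ is odd and at most $b-1$, which gives $j<t_b$. In both cases \eqref{eq:admissible} follows from \eqref{eq:Delta}.

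The first step is not a down step, so $S$ is the part that contains $1$. The path can be recovered from $S$, because the up, down and flat steps cover the blocks that contain two, zero and one entries of $S$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Fix $q$ as in Lemma \ref{lem:minors}. By a small perturbation of $M(q)$ we obtain a matrix $M$ for which the determinants in that lemma are still positive and all maximal minors are non-zero. Let $M_1,\ldots,M_{2n}$ be its columns, and put
\[
X=\Bigl\{x\in\R^{2n}\colon\sum_{v=1}^{2n}(-1)^vx_vM_v=0\Bigr\},\qquad K=X\cap\R^{2n}_+.
\]
Then $\dim X=n+1$. A non-zero element of $X$ has at least $n$ non-zero coordinates, so any $n+1$ coordinate functionals are linearly independent on $X$.

Take a Schr\"oder path, and let $v_1,\ldots,v_n$ be one of its two lists. Let $\mu_l>0$ be the determinant obtained by omitting $v_l$. Cramer's rule gives $\sum_l(-1)^l\mu_lM_{v_l}=0$. As the $v_l$ alternate in parity, the vector with coordinates $\mu_l$ at the positions $v_l$, and zero elsewhere, belongs to $K$. So there are $x,x'\in K$ with supports $S$ and $S'$.

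The vector $x+x'$ is strictly positive, so $K$ is generating, and $\Sigma$ is the convex hull of the $2n$ normalized coordinate functionals. These are in general position. The vectors $x$ and $x'$ expose facets of $\Sigma$, spanned by the functionals indexed by $S'$ and by $S$, respectively. Both facets are simplices, so all $2n$ functionals are vertices. Hence $\Sigma$ is a simplicial $n$-polytope with $2n$ vertices, and the two facets are disjoint.

By Lemma \ref{lem:generic}, $\R x$ and $\R x'$ are directed bands, each of which is the disjoint complement of the other. By Lemma \ref{lem:paths}, the $s_k$ paths give $s_k$ different pairs.
\end{proof}

Two gaps remain. By Theorems \ref{thm:atoms} and \ref{thm:pairs}, the growth rate of the maximal number of such pairs lies between $1+\sqrt2$ and $3\sqrt3/2$, and we do not know its value. For the number of all directed bands, we conjecture that cones in general position are asymptotically extremal, so that $\gamma=\tau^{5/2}$.

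\end{document}
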